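# Semiample perturbations without Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that a semiample divisor can be added to a log canonical or klt pair in positive characteristic without losing that property, provided the pair has a log resolution. We give a short elementary proof that works over every field and produces an explicit divisor. It uses only blow-ups in codimension two and Bézout's theorem.

## 1. Introduction

Fix $\mathbb K\in\{\mathbb Q,\mathbb R\}$. Let $(X,\Delta)$ be a projective log canonical (lc) pair over a field $k$, admitting a log resolution. Let $D$ be a semiample $\mathbb K$-Cartier $\mathbb K$-divisor. We seek an effective $D'\sim_{\mathbb K}D$ such that $(X,\Delta+D')$ is lc, and is klt if $(X,\Delta)$ is klt. In characteristic zero one uses Bertini's theorem for free linear systems, which fails in characteristic $p$.

### Previous results

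Tanaka [Ta, Theorem 1] proved that $D'$ exists when $k$ is $F$-finite and contains an infinite perfect field. His proof studies Frobenius trace maps in families by a computation with $p$-bases, giving a variant of [PSZ, Theorem B]. It then uses a compactness argument, $F$-adjunction [Sc], a criterion for $F$-regularity [SS], and the comparison of $F$-singularities with lc and klt singularities [HW].

Das [Da, Theorem 3.1] gave a version for several boundaries at once, deducing the klt case from the lc case by scaling. The most general result I know is due to Lee [Le, Theorem 1.2], and is part (2) of the theorem below. Lee applies Tanaka's theorem over an extension field and then descends, using Galois averaging, the $\Gamma$-construction and purely inseparable descent. Both of these proofs depend on Tanaka's.

### Statement

For a prime $\ell\ne\operatorname{char}k$, put
$$
P_\ell(T_0,\dots,T_N)=\prod_{\zeta\in\bar k,\ \zeta^\ell=1,\ \zeta\neq1}\bigl(T_0+\zeta T_1+\dots+\zeta^NT_N\bigr).
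$$
This is a form of degree $\ell-1$. It is symmetric in the roots of $1+t+\dots+t^{\ell-1}$, so its coefficients lie in $k$. We write $A_{X,\Delta}(v)$ for the log discrepancy of a divisorial valuation $v$.

**Theorem.** *Let $k$ be any field. Let $(X,\Delta)$ be a projective lc pair over $k$ that has a log resolution. The $\mathbb R$-divisor $\Delta$ need not be effective.*

1. *Let $L$ be a Cartier divisor such that $\mathcal O_X(L)$ is generated by sections $s_0,\dots,s_N$. There is a constant $c\ge 0$ such that, for all sufficiently large primes $\ell$, the section $P_\ell(s_0,\dots,s_N)$ is nonzero and its divisor $G_\ell\sim(\ell-1)L$ satisfies*
$$
v(G_\ell)\le c\,A_{X,\Delta}(v)\qquad\text{for every divisorial valuation } v.
$$

2. *Let $D$ be a semiample $\mathbb K$-Cartier $\mathbb K$-divisor and let $0<\varepsilon<1$. There is an effective $\mathbb K$-Cartier $\mathbb K$-divisor $D'\sim_{\mathbb K}D$ such that*
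$$
A_{X,\Delta+D'}(v)\ge(1-\varepsilon)A_{X,\Delta}(v)\qquad\text{for every divisorial valuation } v.
$$
*In particular, $(X,\Delta+D')$ is lc, and it is klt if $(X,\Delta)$ is klt.*

Part (2) contains Tanaka's theorem in full.

### What is new

The new contributions are the proof and the explicit statement (1). The proof consists of two lemmas. Lemma 1 bounds $v(G_\ell)$ in terms of the order of vanishing of $G_\ell$ on the strata of a log resolution. Lemma 2 bounds that order independently of $\ell$.

The argument uses no $F$-singularities, deformation theorem, inversion of adjunction or jet schemes. It treats lc and klt pairs, rational and real coefficients, and all characteristics together.

### Sources of ideas

The idea of averaging many members of a linear system, few of which pass through any one point, is taken from [Ta]. Multiplying conjugate sections to stay over $k$ is an explicit form of the Galois averaging used in [Le].

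The inequality in Lemma 1 is of a known type. For $r=0$ it is the classical bound $\operatorname{lct}\ge1/\operatorname{mult}$ [Ko97, Lemma 8.10], which Zhu [Zh] proved in positive characteristic using jet schemes. In characteristic zero the general case follows from inversion of adjunction, and over $F$-finite fields it can be deduced from [HW]. We prove it directly by following a valuation through blow-ups, a method going back to Zariski. The last step of Lemma 2 is the classical bound of multiplicity by degree.

## 2. Conventions and standard facts

We use the terminology of [Ko13], including the usual notion of a simple normal crossing (snc) divisor. A variety is an integral separated scheme of finite type over $k$. A divisorial valuation is $v=\operatorname{ord}_E$, where $E$ is a prime divisor on a normal birational model. Its centre is a scheme point, not necessarily closed. We write $A_Y=A_{Y,0}$. For an $\mathbb R$-Cartier divisor $G$, the definitions give
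$$
A_{X,\Delta+G}(v)=A_{X,\Delta}(v)-v(G).
$$

The *order* of an element $f$ of a local ring $(R,\mathfrak m)$ is $\sup\{m: f\in\mathfrak m^m\}$. The order of a section of a line bundle at a point is defined by a local trivialisation.

Beyond basic commutative algebra, we use three textbook facts. See [Ko13, §2.1] for the first two and [Ko96, Appendix VI.2] for the third.

**(A) Snc pairs are lc.** Let $Y$ be a regular variety, and let $x_1,\dots,x_r$ be part of a regular system of parameters at the centre of $v$. Then $A_Y(v)\ge v(x_1\cdots x_r)$. In particular, the integer $A_Y(v)$ is positive.

**(B) The blow-up formula.** Let $\pi:Y'\to Y$ be the blow-up of a regular variety along a regular subvariety of codimension two, with exceptional divisor $F$. Then $Y'$ is regular and $K_{Y'}=\pi^*K_Y+F$. Hence $A_{Y'}(v)=A_Y(v)-v(F)$.

**(C) Bézout's theorem.** Let $Z$ be a projective Cohen–Macaulay scheme of pure dimension $e$ over an algebraically closed field. If sections of line bundles $\mathcal L_1,\dots,\mathcal L_e$, one of each, have finite common zero scheme, then its length is $(\mathcal L_1\cdots\mathcal L_e)$.

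We will apply (C) to a regular variety after extending the ground field. The result may be nonreduced, but it is Cohen–Macaulay and equidimensional, and intersection numbers are unchanged.

## 3. A local inequality

**Lemma 1.** *Let $Y$ be a regular variety, let $v$ be a divisorial valuation with centre $y\in Y$, and put $R=\mathcal O_{Y,y}$. Let $x_1,\dots,x_r$, with $r\ge0$, be part of a regular system of parameters of $R$. If the image of $f\in R$ in $R/(x_1,\dots,x_r)$ has finite order $m$, then*
$$
v(f)\le m\bigl(A_Y(v)-v(x_1\cdots x_r)\bigr).
$$

*Proof.* Write $\mathfrak m$ for the maximal ideal of $R$. We may assume that $k$ is infinite. Indeed, extending the ground field to $k(t)$ replaces $R$ by the regular local ring $R[t]_{\mathfrak mR[t]}$ and changes none of the numbers in the statement.

Put $\kappa=R/\mathfrak m$ and $d=\dim R$. We use induction on the positive integer $A=A_Y(v)$.

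If $m=0$, then $f$ is a unit and there is nothing to prove. Let $m\ge1$, so that $r<d$. The initial form of $f$ modulo $(x_1,\dots,x_r)$ is a nonzero form of degree $m$ over the infinite field $\kappa$. After a linear change of variables, it contains the $m$-th power of the last variable. We can therefore complete $x_1,\dots,x_r$ to a regular system of parameters $x_1,\dots,x_d$ such that
$$
f\equiv(\text{unit})\cdot x_d^{\,m}\pmod{(x_1,\dots,x_{d-1})}.\tag{3.1}
$$
Since every $v(x_i)$ is positive, it suffices to prove
$$
v(f)\le m\bigl(A-v(x_1\cdots x_{d-1})\bigr).\tag{3.2}
$$

If $d=1$, then $R$ is the valuation ring of $v$, so $A=1$ and $v(f)=m$. Now let $d\ge2$. If $d\ge3$, then (3.1) and (3.2) are symmetric in $x_1$ and $x_2$, and we arrange that $v(x_1)\ge v(x_2)$.

Shrink $Y$ around $y$ and let $Y'$ be the blow-up of $x_1=x_2=0$. Let $R'$ be the local ring of $Y'$ at the centre of $v$. Write $\{x_1,x_2\}=\{a,b\}$ with $v(a)\le v(b)$, and put $u=b/a$. Then $R'$ is a localisation of $R[u]$, and $R[u]/(a)$ is the polynomial ring in $u$ over $R/(x_1,x_2)$. Consequently:

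- $R'/(a,x_3,\dots,x_d)$ is a localisation of $\kappa[u]$ at a prime ideal;
- $a,x_3,\dots,x_d$ is part of a regular system of parameters of $R'$, and $u$ completes this system if $v(u)>0$.

By (B),
$$
A':=A_{Y'}(v)=A-v(a)<A,
$$
so the induction hypothesis applies to $R'$. There are three cases.

*Case 1: $v(x_1)>v(x_2)$.* Here $a=x_2$ and $x_1=ux_2$. The elements $u,x_2,\dots,x_d$ form a regular system of parameters of $R'$, and (3.1) holds in $R'$ with $u$ in place of $x_1$. Since $A'-v(u)=A-v(x_1)$, the induction hypothesis gives (3.2).

*Case 2: $v(x_1)=v(x_2)$ and $d\ge3$.* Take $a=x_2$. Then $x_2,\dots,x_d$ is part of a regular system of parameters of $R'$, and $x_1\in x_2R'$. By (3.1), the image of $f$ in $R'/(x_2,\dots,x_{d-1})$ has order $m$. By induction,
$$
v(f)\le m\bigl(A'-v(x_2\cdots x_{d-1})\bigr).
$$
This is (3.2), because $A'=A-v(x_1)$.

*Case 3: $v(x_1)\le v(x_2)$ and $d=2$.* Take $a=x_1$. Let $\mu\le m$ be the order of $f$ in $R$. Write $f=Q(x_1,x_2)$, where $Q$ is a form of degree $\mu$ whose coefficients lie in $R$ but not all in $\mathfrak m$. Then $f=x_1^\mu f'$ with $f'=Q(1,u)$.

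Modulo $x_1$, the element $f'$ is a nonzero polynomial of degree at most $\mu$ in $\kappa[u]$. Its order in $R'/(x_1)$ is therefore at most $\mu$. By induction and (A), we have $v(f')\le\mu\,(A'-v(x_1))$. Hence
$$
v(f)=\mu\,v(x_1)+v(f')\le\mu A'\le mA'=m\bigl(A-v(x_1)\bigr),
$$
which is (3.2). ∎

## 4. A uniform bound on orders

**Lemma 2.** *Let $S$ be a regular projective variety, and let $\mathcal L$ be a line bundle on $S$ generated by sections $s_0,\dots,s_N$. There is a constant $c\ge0$ such that, for all sufficiently large primes $\ell$, the section $\sigma_\ell=P_\ell(s_0,\dots,s_N)$ has order at most $c$ at every point of $S$, closed or not.*

*Proof.* For $\lambda\in\bar k$ put $s(\lambda)=\sum_i\lambda^is_i$, so that $\sigma_\ell=\prod_\zeta s(\zeta)$ over $\bar k$. The $s_i$ have no common zero, and a nonzero polynomial of degree at most $N$ has at most $N$ roots. Therefore:

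$(*)$ *At any geometric point of $S$, the section $s(\lambda)$ vanishes for at most $N$ values of $\lambda$.*

Apply $(*)$ to one point on each irreducible component of $S_{\bar k}$. It shows that there are only finitely many $\lambda$ for which the zero set of $s(\lambda)$ contains a component. For large $\ell$, none of these $\lambda$ is a primitive $\ell$-th root of unity. Fix such an $\ell$. Then the zero set of $\sigma_\ell$ contains no component of $S_{\bar k}$.

Put $e=\dim S$. If $e=0$, take $c=0$. Otherwise embed $S$ in a projective space, with hyperplane class $H$, and take
$$
c=N\,(\mathcal L\cdot H^{e-1})\ge 0.
$$

Suppose that $\sigma_\ell$ has order at least $m\ge1$ at $y\in S$. Let $\Omega\supset\bar k$ be an algebraic closure of the residue field of $y$, and let $z\in S_\Omega$ be the corresponding $\Omega$-point. Let $g$ be the product of those factors $s(\zeta)$ that vanish at $z$. By $(*)$, it is a section of $\mathcal L^{\otimes j}$ with $j\le N$. The remaining factors are units at $z$, and $\mathfrak m_y$ maps into $\mathfrak m_z$. Thus $g$ has order at least $m$ at $z$.

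The zero scheme $G\subset S_\Omega$ of $g$ has dimension $e-1$. A general hyperplane through $z$ does not contain a given subvariety of positive dimension. Hence $e-1$ general hyperplanes through $z$ cut out a subscheme $C\subset S_\Omega$ such that $C\cap G$ is finite. Since $\dim\mathcal O_{C,z}\ge1$, the powers of its maximal ideal $\mathfrak n$ strictly decrease. By (C),
$$
m\le\operatorname{length}(\mathcal O_{C,z}/\mathfrak n^m)\le\operatorname{length}(C\cap G)=j\,(\mathcal L\cdot H^{e-1})\le c.
$$
This proves the lemma. ∎

## 5. Proof of the theorem

**(1)** Let $\pi:Y\to X$ be a log resolution, and write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$. Let $B$ be the reduced snc divisor supported on $\pi^{-1}(\operatorname{Supp}\Delta)\cup\operatorname{Ex}(\pi)$. Since $(X,\Delta)$ is lc, we have $\Delta_Y\le B$.

By a *stratum* we mean $Y$ itself or a connected component of an intersection of components of $B$. There are finitely many strata, and each is a regular projective variety. Apply Lemma 2 to the pullbacks of $s_0,\dots,s_N$ to each stratum, and let $c$ be the largest of the resulting constants. For all large primes $\ell$, the pullback of $P_\ell(s_0,\dots,s_N)$ to each stratum has order at most $c$ everywhere. In particular, this section is nonzero.

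Let $v$ be a divisorial valuation, with centre $y\in Y$. Let $x_1,\dots,x_r$ be local equations of the components of $B$ through $y$. Then $\mathcal O_{Y,y}/(x_1,\dots,x_r)$ is the local ring of a stratum at $y$, so a local equation of $\pi^*G_\ell$ has order at most $c$ in this ring. Lemma 1 and (A) give
$$
v(G_\ell)\le c\bigl(A_Y(v)-v(B)\bigr)\le c\bigl(A_Y(v)-v(\Delta_Y)\bigr)=c\,A_{X,\Delta}(v).
$$

**(2)** Since $D$ is semiample, we can write $D\sim_{\mathbb K}\sum_{i=1}^q a_iL_i$, where $a_i\in\mathbb K_{\ge0}$ and each $L_i$ is a base point free Cartier divisor. Apply (1) to each $L_i$, obtaining constants $c_i$ and divisors $G_{i,\ell}$. Choose a prime $\ell$ that is large enough for every $i$ and satisfies $\sum_i a_ic_i\le\varepsilon(\ell-1)$. Put
$$
D'=\frac1{\ell-1}\sum_{i=1}^q a_i\,G_{i,\ell}.
$$
This divisor is effective and $\mathbb K$-Cartier, and $D'\sim_{\mathbb K}D$. By (1), every divisorial valuation $v$ satisfies $v(D')\le\varepsilon A_{X,\Delta}(v)$. Hence
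$$
A_{X,\Delta+D'}(v)=A_{X,\Delta}(v)-v(D')\ge(1-\varepsilon)A_{X,\Delta}(v).
$$
The right side is nonnegative, and it is positive if $(X,\Delta)$ is klt. ∎

**Remark.** The divisors $G_\ell$ do not depend on $\Delta$ or on the resolution. So for large $\ell$ the same $D'$ works for any finite collection of lc boundaries on $X$, each having a log resolution. By the argument for $(*)$, the support of $D'$ also avoids any prescribed finite set of points once $\ell$ is large. This recovers [Da, Theorem 3.1] over every field.
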